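\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\G{\mathcal{G}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\gen[1]{\langle #1\rangle}
\newcommand\wh[1]{\Omega_{[#1]}}
\newcommand\who[1]{\Omega^0_{[#1]}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\title{Peak reduction in right-angled Artin groups by minimum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

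\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Day's peak-reduction theorem for the full automorphism group of a right-angled Artin group, and we prove it for a smaller generating set.
The main step separates two generalized Whitehead automorphisms with non-commuting multipliers by truncating both along one minimum cut in a Whitehead graph.
No earlier peak-reduction theorem is used, not even the one for free groups.
We also recover Day's two corollaries: orbits of tuples of conjugacy classes can be recognized algorithmically, and finite presentations of their stabilizers can be computed.
\end{abstract}

\section{Introduction}
\subsection{Background}
Whitehead~\cite{Whitehead} showed how to decide whether two tuples of conjugacy classes in a free group differ by an automorphism.
The usual proof, due to Higgins and Lyndon~\cite{HL}, is by \emph{peak reduction}.
One follows the length of a tuple along a product of elementary automorphisms, and rewrites the product wherever the length has a local maximum.
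McCool~\cite{McCool} used the same rewriting to present the stabilizer of a tuple.

The \emph{right-angled Artin group} $A_\Gamma$ of a finite simplicial graph $\Gamma$ has a generator for each vertex and a commutation relation for each edge.
Day~\cite{Day1} extended peak reduction to the subgroup of long-range automorphisms of $A_\Gamma$, and showed that in general no finite generating set can serve for all of $\Aut(A_\Gamma)$.
In~\cite{Day2} he reached the whole group by allowing infinitely many generators.
That proof takes the theorem of~\cite{Day1} as an input and adds a long case analysis.
Our purpose is to replace both parts by one short argument.

\subsection{Results}
We begin with the two consequences of peak reduction, both due to Day~\cite{Day2}.
A \emph{tuple} always means a finite tuple of conjugacy classes of $A_\Gamma$.

\begin{theorem}\label{th:orbit}
Given tuples $U$ and $V$, one can decide whether some $\alpha\in\Aut(A_\Gamma)$ satisfies $\alpha U=V$, and find one if so.
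\end{theorem}

\begin{theorem}\label{th:stab}
Given a tuple $W$, one can compute a finite presentation of the stabilizer $\Aut(A_\Gamma)_W$.
\end{theorem}

The main theorem needs some notation.
Let $X$ be the vertex set of $\Gamma$ and let $L=X\cup X^{-1}$ be the set of \emph{letters}.
The length of a conjugacy class is the least length of a word representing it, and $\abs W$ is the total length of the entries of $W$.
We regard $L$ as a graph, in which two letters are adjacent when their vertices are.
For $a\in L$, let $\lk(a)\subset L$ be the set of neighbors of $a$, and let $\st(a)=\lk(a)\cup\{a,a^{-1}\}$.
Let $[a]$ be the set of letters with the same star as $a$.
It generates a free abelian group $H_a$, which commutes with $\st(a)$.

Let $\wh a$ be the set of automorphisms $\alpha$ such that
\[
\alpha(H_a)\subset H_a\qquad\text{and}\qquad \alpha(x)\in H_a\,x\,H_a\quad\text{for all $x\in L\setminus[a]$}.
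\]
Let $P$ be the finite group of automorphisms that permute $L$.
Day's \emph{generalized Whitehead automorphisms} are the elements of $\Omega=P\cup\bigcup_a\wh a$.

We need only some of them.
Say that $a$ \emph{dominates} $x$ if $\lk(x)\subset\st(a)$.
Call $a$ \emph{twist-dominant} if it dominates one of its neighbors, and \emph{twist-minimal} otherwise; in the second case $[a]=\{a,a^{-1}\}$.
An automorphism is \emph{classic} with \emph{multiplier} $a$ if it fixes $a$ and sends each letter $x$ to $x$, $xa$, $a^{-1}x$ or $a^{-1}xa$.
For twist-dominant $a$ put $\who a=\wh a$.
For twist-minimal $a$ let $\who a$ be the finite set of classic automorphisms with multiplier $a$ or $a^{-1}$.
Put $\Omega^0=P\cup\bigcup_a\who a$, a subset of $\Omega$.

\begin{theorem}[Peak reduction]\label{th:main}
For every $\alpha\in\Aut(A_\Gamma)$ and every tuple $W$ there are $\beta_1,\dotsc,\beta_m\in\Omega^0$ and $0\le k_1\le k_2\le m$ such that $\alpha=\beta_m\dotsm\beta_1$ and the lengths $\ell_k=\abs{\beta_k\dotsm\beta_1W}$ satisfy
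\[
\ell_0>\dotsb>\ell_{k_1}=\dotsb=\ell_{k_2}<\dotsb<\ell_m .
\]
Such a factorization can be found by an algorithm.
\end{theorem}

With $\Omega$ in place of $\Omega^0$ this is \cite[Theorem~1.3]{Day2}.
For a free group $\Omega^0$ is Whitehead's finite generating set, so the classical theorem is included too.
The proof uses only the normal form for conjugacy classes and Laurence's generating set, both stated in Section~\ref{se:prelim}.

Three things make the proof short.
First, $\wh a$ does not change how often a letter outside $[a]$ occurs.
The length identities for commutation relations, which \cite{Day2} proves by matching syllables, follow at once (Lemma~\ref{le:square}).
Second, two automorphisms with non-adjacent multipliers can usually be separated in a single step, by a minimum cut (Proposition~\ref{pr:cut}).
This replaces the nested inductions and the iterative procedure of \cite[Section~6.4]{Day2}.
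Third, in the one remaining case an exchange of multipliers makes the two multipliers agree (Lemma~\ref{le:exchange}).

Several ingredients are borrowed.
The groups $\wh a$, their linear action on syllables, and the plan for deducing Theorems~\ref{th:orbit} and~\ref{th:stab} come from~\cite{Day2}, which follows McCool.
The formula for length as a cut (Lemma~\ref{le:classic}) and the identity~\eqref{eq:exchange} are classical \cite[Section~I.4]{LS} and were adapted to $A_\Gamma$ in~\cite{Day1}.
The graph $L$ and the two kinds of letter are as in Bregman--Charney--Vogtmann~\cite{BCV}.
Roig--Ventura--Weil~\cite{RVW} use minimum cuts to find shortening automorphisms of free groups.
Our use of an extremal cut is close in spirit to the pushing lemmas of Culler--Vogtmann~\cite{CV} and Charney--Stambaugh--Vogtmann~\cite{CSV}, and the counting in Lemma~\ref{le:truncate} is the discrete coarea formula.
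The peak reduction in~\cite{CSV}, and Abgrall's work on stabilizers~\cite{Abgrall}, concern only long-range automorphisms.
Collins--Zieschang~\cite{CZ} treat free products.
For the whole of $\Aut(A_\Gamma)$ and general $\Gamma$, we know of no earlier proof besides Day's.

\subsection{Organization of the paper}
Section~\ref{se:prelim} describes the elements of $\wh a$ and their effect on words.
Section~\ref{se:applications} derives Theorems~\ref{th:orbit} and~\ref{th:stab}, leaving one proposition for the end of the paper.
Section~\ref{se:peak} proves Theorem~\ref{th:main}.
A reader who wants only that theorem needs Section~\ref{se:prelim} and Sections~\ref{ss:notions}--\ref{ss:nonadjacent}.

\section{Preliminaries}\label{se:prelim}
\subsection{Words and letters}
A subset of $X$ generates the right-angled Artin group of the subgraph it spans.
A cyclic word is \emph{reduced} if it has no subword $xux^{-1}$ with $u$ a word in $\lk(x)$.
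Cancelling such pairs $x,x^{-1}$ makes any cyclic word reduced.
Two reduced cyclic words represent the same conjugacy class exactly when they differ by exchanges of consecutive commuting letters (Servatius~\cite{Servatius}; see also \cite[Section~2.1]{Day1}).
So the word and conjugacy problems are solvable.
Moreover, the number $\abs W_x$ of occurrences of $x^{\pm1}$ in reduced representatives of $W$ is well defined, no representatives have fewer occurrences, and $\abs W=\sum_{x\in X}\abs W_x$.

\begin{lemma}\label{le:dominated}
If $b\notin\st(a)$ and $b$ dominates $a$, then $\lk(a)\subset\lk(b)$ and $a$ is twist-minimal.
\end{lemma}
\begin{proof}
The inclusion holds because $b^{\pm1}\notin\lk(a)$.
Thus every neighbor of $a$ has the neighbor $b\notin\st(a)$, and so is not dominated by $a$.
\end{proof}

\subsection{Generating automorphisms}
\begin{theorem}[Laurence~\cite{Laurence}]\label{th:Laurence}
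The group $\Aut(A_\Gamma)$ is generated by $P$, the transvections $x\mapsto xa$, where $a$ dominates $x\ne a^{\pm1}$, and the partial conjugations, which conjugate one component of $\Gamma\setminus\st(a)$ by $a$.
\end{theorem}

All these generators lie in $\Omega^0$, as does conjugation by any letter.
A function on a subset of $L$ is \emph{locally constant} if it takes equal values at adjacent letters.

\begin{lemma}\label{le:potential}
The set $\wh a$ is a group. Let $\alpha\in\wh a$.
\begin{enumerate}
\item The automorphism $\alpha$ preserves $\gen{\st(a)}$ and fixes each letter of $\st(a)$ that $a$ does not dominate.
\item There is a unique function $f\colon L\setminus\st(a)\to H_a$, the \emph{potential} of $\alpha$, with $\alpha(x)=f(x^{-1})^{-1}\,x\,f(x)$. It is locally constant.
\item Every locally constant $h\colon L\setminus\st(a)\to H_a$ is the potential of some $\tau_h\in\wh a$ that fixes $\st(a)$ pointwise.
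The product $\tau_h\alpha$ agrees with $\alpha$ on $\st(a)$ and has potential $hf$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the abelianization, $\alpha$ preserves the summand $H_a$ and induces the identity on the quotient.
Hence $\alpha(H_a)=H_a$, and it follows that $\wh a$ is a group preserving $\gen{\st(a)}$.
Suppose $x\in\st(a)$ has a neighbor $y\notin\st(a)$.
Then $\alpha(x)=xw$ with $w\in H_a$.
Both $x$ and $xw$ commute with $\alpha(y)\in H_ayH_a$, so $w$ does too.
In the free product $H_a*\gen y$ this forces $w=1$, which proves~(1).

Normal forms in $H_a*\gen x$ give the existence and uniqueness of $f$.
If $x,y\notin\st(a)$ are adjacent, then $\alpha(x)$ commutes with $\alpha(y^{-1})$ in $H_a*\gen{x,y}$.
Unless $f(x)f(y)^{-1}=1$, the letter $x$ strictly precedes $y^{-1}$ in the normal form of $\alpha(x)\alpha(y^{-1})$, which is not so for $\alpha(y^{-1})\alpha(x)$.
This proves~(2).

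If $x,y\notin\st(a)$ are adjacent, then $h$ is constant on $\{x^{\pm1},y^{\pm1}\}$, so $\tau_h$ conjugates $x$ and $y$ by the same element.
The other defining relations are preserved because $H_a$ commutes with $\st(a)$.
The formula for $\tau_h\alpha$ is immediate, and shows that $\tau_h$ has inverse $\tau_{h^{-1}}$.
\end{proof}

Write $\supp f=\{x:f(x)\neq1\}$.
If $h$ is constant, then $\tau_h$ is inner.
If $f(x)\ne f(x^{-1})$, then $x$ has no neighbor outside $\st(a)$, so $a$ dominates $x$.

Let $a$ be twist-minimal.
The classic automorphisms with multiplier $a$ are the $\tau_f$ where $f$ has values in $\{1,a\}$.
We denote such a $\tau_f$ by $(A,a)$, where $A=\supp f\cup\{a\}$.
Thus $A$ can be any union of components of $L\setminus\lk(a)$ that contains $a$ but not $a^{-1}$.
Multiplying $f$ by the constant $a^{-1}$ gives a classic automorphism with multiplier $a^{-1}$ in the same outer class.
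Note that $\Omega^0$ is closed under inversion and under conjugation by $P$.

\subsection{Syllables}
Fix reduced representatives for $W$.
A \emph{syllable} with respect to $a$ is a cyclic subword $xuy^{-1}$, where $x,y\notin\st(a)$ and $u$ is a possibly empty word in $\st(a)$.
(If the cyclic word has only one letter outside $\st(a)$, then that letter serves as both $x$ and $y^{-1}$.)
For a word $u$ in $\st(a)$ and $\alpha\in\wh a$ we have $\alpha(u)=\bar u\,u_\alpha$, where $\bar u$ is $u$ with the letters of $[a]$ erased and $u_\alpha\in H_a$.
Elements of $H_a$ are always spelled as shortest words.

\begin{lemma}\label{le:syllables}
Let $\alpha\in\wh a$ have potential $f$.
Then $\abs{\alpha W}_x=\abs W_x$ for all $x\notin[a]$.
We obtain reduced representatives for $\alpha W$ by replacing $u$ with $\bar u\cdot f(x)u_\alpha f(y)^{-1}$ in each syllable $xuy^{-1}$, and with $\bar u\,u_\alpha$ when $u$ is an entire cyclic word in $\st(a)$.
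In particular
\begin{equation}\label{eq:length}
\abs{\alpha W}=c+\sum_{xuy^{-1}}\abs{f(x)\,u_\alpha\,f(y)^{-1}},
\end{equation}
where the sum is over syllables and $c$ depends only on $W$ and $\alpha|_{\st(a)}$.
\end{lemma}
\begin{proof}
The new words represent $\alpha W$ and have the same letters outside $[a]$ as before.
So $\abs{\alpha W}_x\le\abs W_x$ for $x\notin[a]$, and applying $\alpha^{-1}$ gives equality.
Hence no letters outside $[a]$ can cancel in the new words.
Letters of $[a]$ cannot cancel within one shortest word, nor across a letter outside $\st(a)$.
\end{proof}

\section{Applications}\label{se:applications}
In this section we assume Theorem~\ref{th:main}.
We use two standard effective constructions of finite presentations.
One is the Reidemeister--Schreier method for a point stabilizer in an action on a finite set.
The other presents an extension from presentations of its kernel and quotient; the words this requires can be found by search, since our groups have solvable word problem.

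\subsection{Linear problems}
For $C\subset L$, let $\Omega_{[a],C}$ be the subgroup of $\wh a$ defined by $C\cap\supp f=\varnothing$.

\begin{proposition}\label{pr:linear}
Let $G=\Omega_{[a],C}$.
Given tuples $U$ and $V$, one can find $\alpha\in G$ with $\alpha U=V$ or decide that there is none, and one can compute a finite presentation of $G_U$.
\end{proposition}
\begin{proof}
Identify $H_a$ with $\Z^n$.
An element $\alpha\in G$ is specified by $Q=\alpha|_{H_a}\in\GL(n,\Z)$ and an $n\times k$ matrix $R$.
The columns of $R$ are the values of $f$ on the components of $L\setminus\st(a)$ that miss $C$, and the elements $x^{-1}\alpha(x)$ for the vertices $x\in\st(a)\setminus[a]$ dominated by $a$.
All pairs $(Q,R)$ occur, and $G=M_{n,k}(\Z)\rtimes\GL(n,\Z)$.

Let $E$ be the $n\times m$ matrix whose columns are the $H_a$-parts of the words $u$ in Lemma~\ref{le:syllables}, applied to $U$.
Let $U(E')$ be the tuple obtained by substituting the columns of $E'$ for these parts.
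By that lemma $\alpha U=U(QE+RN)$, for an integer matrix $N$ read off from $U$, and the entries of $QE+RN$ are bounded by $\abs{\alpha U}$.
Let $G$ act on matrices by $E\mapsto QE+RN$.
Then $\alpha U=V$ exactly when $\alpha$ carries $E$ into the finite, computable set $\mathcal E_V$ of matrices $E'$ with $U(E')=V$ and entries bounded by $\abs V$.
Also $G_U$ permutes $\mathcal E_U\cap GE$ transitively, so it is an extension of a finite permutation group by a finite-index subgroup of $G_E$.
It therefore suffices to solve both problems for the action on matrices.

Let $\Lambda$ be the quotient of $\Z^m$ by the rows of $N$.
The rows of $E$ give a point $\bar E\in\Lambda^n$.
Two matrices lie in one $G$-orbit exactly when their images lie in one $\GL(n,\Z)$-orbit, and $G_E$ is an extension of $\GL(n,\Z)_{\bar E}$ by the free abelian group $\{R:RN=0\}$.
Write $\Lambda=\Z^r\oplus\Lambda_0$ with $\Lambda_0$ finite.
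The Hermite normal form decides whether the free parts of two points of $\Lambda^n$ are in one orbit.
If they are, we may assume that they are equal and consist of $l$ independent rows followed by zero rows.
The stabilizer of this free part is $M_{l,n-l}(\Z)\rtimes\GL(n-l,\Z)$, which has an explicit finite presentation.
It acts on the finite set $\Lambda_0^n$, where we can list orbits and present stabilizers.
\end{proof}

\subsection{Orbit membership}
\begin{proof}[Proof of Theorem~\ref{th:orbit}]
Consider the finitely many tuples that have as many entries as $U$ and length at most $\max(\abs U,\abs V)$.
Join two of them if some element of $\Omega$ carries one to the other.
By Proposition~\ref{pr:linear} we can construct this graph, with an automorphism for each edge.
By Theorem~\ref{th:main}, $U$ and $V$ are in one orbit exactly when a path joins them.
\end{proof}

\subsection{The stabilizer groupoid}\label{ss:groupoid}
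Suppose $W$ is shortest in its orbit, and let $\M$ be the set of all shortest tuples in that orbit.
For $\alpha\in\Omega^0$ and $U,\alpha U\in\M$, draw an \emph{arrow} from $U$ to $\alpha U$ with label $\alpha$.
If $G=\Omega_{[a],C}$ with $a$ twist-dominant, the arrows with labels in $G$ form a groupoid $G|_\M$.
Proposition~\ref{pr:linear} gives a finite presentation of it: in each component, take a spanning tree and a presentation of one vertex group.

Choose a finite set $F\subset\Omega^0$, closed under inversion, that contains the labels of the generators of all these groupoids, the group $P$, the conjugations by letters, and $\who a$ for each twist-minimal $a$.
Let $\G$ be the groupoid generated by all arrows, subject to the following relations.
\begin{itemize}
\item[(G1)] The composition law of $\wh a|_\M$ holds for each twist-dominant $a$.
\item[(G2)] An arrow labeled by conjugation by a letter is trivial.
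\item[(G3)] A closed path of length at most four is trivial if its labels lie in the finite set $\{\alpha\beta\alpha^{-1}:\alpha,\beta\in F\}$ and compose to the identity.
\end{itemize}
Distinct groups $\wh a$ and $\wh b$ meet trivially, as one sees by killing $[a]$ or $[b]$ in the image of a letter.
Only finitely many arrows lie outside the groupoids in (G1).
So we can compute a finite presentation of $\G$, and hence of its vertex group $\G_W$.

\begin{proposition}\label{pr:loops}
A closed path of arrows at $W$ whose labels compose to an inner automorphism is trivial in $\G$.
\end{proposition}

The proof is in Section~\ref{ss:loops}.

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Using Theorem~\ref{th:orbit}, we may assume that $W$ is shortest in its orbit, and we can list $\M$.
Composing labels gives a homomorphism $\G_W\to\Out(A_\Gamma)_W$.
It is surjective by Theorem~\ref{th:main} and injective by Proposition~\ref{pr:loops}.
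Finally, $\Aut(A_\Gamma)_W$ is an extension of $\Out(A_\Gamma)_W$ by the group of inner automorphisms, which is the right-angled Artin group on the non-central vertices.
\end{proof}

\section{Peak reduction}\label{se:peak}
\subsection{Preliminary notions}\label{ss:notions}
A \emph{path} is a sequence of automorphisms $\phi_0,\dotsc,\phi_m$, taken modulo inner automorphisms, with each $\phi_i\phi_{i-1}^{-1}$ in $\Omega^0$.
Inner automorphisms act trivially on tuples, so the tuples $\phi_iW$ are well defined.

\begin{definition}
Given $W$, call an automorphism $\phi$ \emph{low} if $\abs{\phi W}<\abs W$.
A \emph{peak} is a triple $(W,\alpha,\beta)$ with $\alpha,\beta\in\Omega^0$ such that $\abs{\alpha W}\le\abs W$, $\abs{\beta W}\le\abs W$, and at least one of $\alpha$ and $\beta$ is low.
A \emph{lowering} of the peak is a path from $\alpha$ to $\beta$ whose interior terms are all low.
\end{definition}

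The roles of $\alpha$ and $\beta$ are symmetric, and every peak satisfies
\begin{equation}\label{eq:peak}
\abs{\alpha W}+\abs{\beta W}<2\abs W.
\end{equation}

\begin{mainlemma}\label{ml:lower}
Every peak has a lowering, which can be found effectively.
\end{mainlemma}

\begin{proof}[Proof of Theorem~\ref{th:main} from Main Lemma~\ref{ml:lower}]
By Theorem~\ref{th:Laurence}, a search finds a path $\phi_0,\dotsc,\phi_m$ from $1$ to $\alpha$.
Call $\abs{\phi_iW}$ the height of $\phi_i$.
Whenever $(\phi_iW,\phi_{i-1}\phi_i^{-1},\phi_{i+1}\phi_i^{-1})$ is a peak, replace $\phi_{i-1},\phi_i,\phi_{i+1}$ by a lowering, multiplied on the right by $\phi_i$.
This trades one term for finitely many terms of smaller height.
The list of the numbers of terms of each height, read from the top, decreases lexicographically, so the process stops.

In the final path, a rising step is followed only by rising steps, and a level step is never followed by a falling one.
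This is the required factorization, up to an inner automorphism.
We find the missing inner automorphism by search and insert it at a lowest point, as a product of conjugations by letters.
\end{proof}

\begin{proof}[Proof of Main Lemma~\ref{ml:lower}]
The cases are treated below, each by an explicit construction.
Lemma~\ref{le:perm} applies if $\alpha$ or $\beta$ is in $P$.
Otherwise let $\alpha\in\who a$ and $\beta\in\who b$ have potentials $f$ and $g$.
Lemma~\ref{le:same} applies if $[a]=[b]$.
If $[a]\neq[b]$ and $a$ is adjacent to $b$, then one of them fails to dominate the other, and Lemma~\ref{le:adjacent} applies.
There remains the case $b\notin\st(a)$.
Proposition~\ref{pr:cut} applies if $f(b)=f(b^{-1})$ or, by symmetry, if $g(a)=g(a^{-1})$.
If neither equation holds, Lemma~\ref{le:exchange} applies.
\end{proof}

\subsection{Change of length}
\begin{lemma}\label{le:square}
Suppose $[a]\ne[b]$, $\alpha\in\wh a$, and both $\beta$ and $\alpha\beta\alpha^{-1}$ lie in $\wh b$.
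Then for every tuple $W$,
\begin{equation}\label{eq:square}
\abs{\alpha\beta W}+\abs W=\abs{\alpha W}+\abs{\beta W}.
\end{equation}
\end{lemma}
\begin{proof}
We count each letter $x$ separately, using Lemma~\ref{le:syllables}.
If $x\notin[a]$, then $\abs{\alpha\beta W}_x=\abs{\beta W}_x$ and $\abs W_x=\abs{\alpha W}_x$.
If $x\notin[b]$, then $\abs{\alpha\beta W}_x=\abs{(\alpha\beta\alpha^{-1})\alpha W}_x=\abs{\alpha W}_x$ and $\abs W_x=\abs{\beta W}_x$.
\end{proof}

Let $K=K^{-1}$ be a set of letters.
Erase the letters of $K$ from the reduced representatives of $W$, without cancelling anything.
The \emph{Whitehead graph relative to $K$} has vertex set $L\setminus K$, and has one edge joining $x$ and $y$ for each place where $x$ is now followed cyclically by $y^{-1}$.
Let $d(C)$ be the number of its edges with exactly one end in $C$.
(The words ``adjacent'', ``neighbor'' and ``component'' still refer to the graph $L$.)

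\begin{lemma}\label{le:classic}
If $a$ is twist-minimal and $K=\lk(a)$, then
\[\abs{(A,a)W}=\abs W-\abs W_a+d(A).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{le:syllables} it suffices to show that $\abs{(A,a)W}_a=d(A)$.
Let $\chi$ be the indicator function of $A$.
With $K$ erased, a syllable reads $xa^ky^{-1}$, and it contributes $\abs{\chi(x)+k-\chi(y)}$ to $\abs{(A,a)W}_a$.
If $k=0$, this is also its contribution to $d(A)$.
If $k>0$, its edges are $\{x,a^{-1}\}$, $\{a,y\}$ and $k-1$ copies of $\{a,a^{-1}\}$.
They contribute $\chi(x)+(1-\chi(y))+(k-1)$, the same number.
The case $k<0$ follows by inverting the syllable.
A cyclic word in $\st(a)$ reads $a^k$ and contributes $\abs k$ to both sides.
\end{proof}

The next lemma bounds the cost of resetting a potential to $1$ on a set $C$.

\begin{lemma}\label{le:truncate}
Let $\alpha\in\wh a$ have potential $f$ and fix each letter of $K$, where $K\subset\st(a)\setminus[a]$.
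Let $C\subset L\setminus\st(a)$.
Suppose $\alpha'\in\wh a$ agrees with $\alpha$ on $\st(a)$, and its potential is $1$ on $C$ and $f$ elsewhere.
For a letter $s\in[a]$ and $t\ge1$, let $D_{s,t}$ be the set of $x\in C$ such that $s$ occurs at least $t$ times in $f(x)$.
Then
\[
\abs{\alpha'W}-\abs{\alpha W}\le\sum_{s,t}\bigl(d(C)-d(C\setminus D_{s,t})\bigr).
\]
\end{lemma}
\begin{proof}
Compare the sums~\eqref{eq:length} for $\alpha$ and $\alpha'$ term by term.
An edge with both ends $x,y$ in $C$ comes from a syllable $xuy^{-1}$ with $u$ a word in $K$.
There $u_\alpha=1$, so the term falls from $\abs{f(x)f(y)^{-1}}$ to $0$.
In any other syllable $xuy^{-1}$, each of $x$ and $y$ that lies in $C$ is the end of an edge leaving $C$.
By the triangle inequality, it raises the term by at most $\abs{f(x)}$ or $\abs{f(y)}$ respectively.
Summing over edges $\{x,y\}$, we get
\[
\abs{\alpha'W}-\abs{\alpha W}\le\sum_{x\in C,\ y\notin C}\abs{f(x)}\;-\sum_{x,y\in C}\abs{f(x)f(y)^{-1}}.
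\]
Since $H_a$ is free abelian, $\abs{f(x)}$ counts the pairs $(s,t)$ with $x\in D_{s,t}$, and $\abs{f(x)f(y)^{-1}}$ counts those for which $D_{s,t}$ contains exactly one of $x$ and $y$.
So each $D=D_{s,t}$ contributes the number of edges from $D$ to the complement of $C$, minus the number from $D$ to $C\setminus D$.
This difference is $d(C)-d(C\setminus D)$.
\end{proof}

\subsection{Basic cases}
\begin{lemma}\label{le:perm}
A peak $(W,\alpha,\beta)$ with $\alpha\in P$ can be lowered.
\end{lemma}
\begin{proof}
Since $\alpha$ preserves length, $\beta$ and $\alpha\beta$ are low.
Since $\alpha\beta\alpha^{-1}\in\Omega^0$, the sequence $\alpha,\alpha\beta,\beta$ is a path.
\end{proof}

\begin{lemma}\label{le:same}
A peak $(W,\alpha,\beta)$ with $\alpha,\beta\in\who a$ can be lowered.
\end{lemma}
\begin{proof}
If $a$ is twist-dominant, then $\who a$ is a group and $\alpha,\beta$ is a path.
Otherwise, up to inner automorphisms, $\alpha=(A,a)$ and $\beta=(B,a)$.
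Counting edges gives $d(A\cap B)+d(A\cup B)\le d(A)+d(B)$.
By Lemma~\ref{le:classic} and~\eqref{eq:peak}, $\gamma=(C,a)$ is low for $C=A\cap B$ or for $C=A\cup B$.
As $C$ is nested with both $A$ and $B$, the automorphisms $\gamma\alpha^{-1}$ and $\beta\gamma^{-1}$ are classic.
So $\alpha,\gamma,\beta$ is a lowering.
\end{proof}

\begin{lemma}\label{le:adjacent}
Suppose $a$ is adjacent to $b$ and does not dominate it.
Then $\wh a$ normalizes $\wh b$, and centralizes it if $b$ is twist-minimal.
Every peak $(W,\alpha,\beta)$ with $\alpha\in\who a$ and $\beta\in\who b$ can be lowered.
\end{lemma}
\begin{proof}
Let $\alpha\in\wh a$, $\beta\in\wh b$ and $\gamma=\alpha\beta\alpha^{-1}$.
The groups $H_a$ and $H_b$ commute, and $\alpha$ fixes $H_b$ pointwise by Lemma~\ref{le:potential}.
So $\gamma=\beta$ on $H_b$, and $\gamma(u)\in uH_b$ for $u\in H_a$.
For a letter $x\notin[a]\cup[b]$, write $\alpha(x)=uxu'$ and $\beta(x)=vxv'$ with $u,u'\in H_a$ and $v,v'\in H_b$.
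Then
\[\gamma(u)\,\gamma(x)\,\gamma(u')=\alpha\beta(x)=vu\,x\,u'v',\]
so $\gamma(x)\in H_bxH_b$.
Thus $\gamma\in\wh b$.
If $b$ is twist-minimal, then $\beta$ and $\gamma$ fix $H_a$ pointwise, and the same equation gives $\gamma=\beta$.
For a peak, $\alpha,\alpha\beta,\beta$ is therefore a path, and $\alpha\beta$ is low by \eqref{eq:peak} and~\eqref{eq:square}.
\end{proof}

\subsection{Non-adjacent multipliers}\label{ss:nonadjacent}
In this subsection $b\notin\st(a)$, the automorphisms $\alpha\in\wh a$ and $\beta\in\wh b$ have potentials $f$ and $g$, and $K=\st(a)\cap\st(b)$.
Each letter of $K$ is adjacent to both $a$ and $b$, so it is dominated by neither.
Hence $K$ misses $[a]\cup[b]$ and is fixed pointwise by $\wh a$ and $\wh b$.
We first record what happens when a set $C$ separates the two supports.

\begin{lemma}\label{le:disjoint}
Suppose $\supp f\subset C\subset L\setminus\st(b)$ and $C\cap\supp g=\varnothing$.
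\begin{itemize}
\item[(i)] If $C\supset\st(a)\setminus K$, then $\alpha\beta\alpha^{-1}=\beta$.
\item[(ii)] If $b$ dominates $a$ and $\alpha=(C,a)$, then $\alpha\beta\alpha^{-1}\in\wh b$. If moreover $\beta\in\who b$, then $\alpha\beta\alpha^{-1}\in\who b$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $v=g(a^{-1})$.
Let $\gamma\in\wh b$ agree with $\beta$ on $\st(b)$ and have the potential $\tilde g$ that is $v$ on $\supp f$ and $g$ elsewhere.
In case~(i), $v=1$ and $\gamma=\beta$.
In case~(ii), $K=\lk(a)$ and $\supp f$ is a union of components of $L\setminus K$, so $\tilde g$ is locally constant.
Its values are among those of $g$, so $\gamma$ is classic if $\beta$ is.

We check that $\gamma\alpha=\alpha\beta$.
Since $\alpha$ fixes $\st(b)$ pointwise, both sides agree with $\beta$ there.
In case~(i), $\beta$ fixes $\st(a)$ pointwise, so both sides agree with $\alpha$ there.
In case~(ii), $\st(a)=K\cup\{a^{\pm1}\}$ and both sides send $a$ to $v^{-1}a$.
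On the remaining letters each side has the form $x\mapsto p(x^{-1})^{-1}xp(x)$, where
\[
p(x)=\tilde g(x)\,\gamma(f(x))\ \text{ for $\gamma\alpha$},\qquad p(x)=f(x)\,g(x)\ \text{ for $\alpha\beta$}.
\]
If $f(x)=1$, both equal $g(x)$.
Otherwise $g(x)=1$, and we need $v\,\gamma(f(x))=f(x)$.
This holds in case~(i) because $\beta$ fixes $H_a$, and in case~(ii) because $f(x)=a$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{pr:cut}
A peak $(W,\alpha,\beta)$ with $\alpha\in\who a$, $\beta\in\who b$ and $f(b)=f(b^{-1})$ can be lowered.
\end{proposition}
\begin{proof}
Multiply $f$ by a constant so that $f(b^{\pm1})=1$.
If $a$ is twist-minimal, choose its sign so that it is the multiplier of $\alpha$.
Then multiply $g$ by a constant so that $g(a)=1$.
These changes are by inner automorphisms, and they keep $\alpha$ and $\beta$ in $\who a$ and $\who b$.
By local constancy, $f=1$ on $\st(b)\setminus K$ and $g=1$ on $\lk(a)\setminus K$.
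We define a set $A$ in two cases.
\begin{itemize}
\item[(i)] If $g(a^{-1})=1$, put $A=\supp f\cup(\st(a)\setminus K)$.
\item[(ii)] If $g(a^{-1})\neq1$, put $A=\supp f\cup\{a\}$.
Here $b$ dominates $a$, so $K=\lk(a)$ and $\alpha=(A,a)$ by Lemma~\ref{le:dominated}.
\end{itemize}
In both cases $A$ misses $\st(b)$, and $A\cap\supp g$ equals $Z=\supp f\cap\supp g$.

\emph{The overlap.}
Let $x\in Z$, and let $y\notin K$ be a neighbor of $x$.
Since $x$ is in neither star, $y\neq a^{\pm1},b^{\pm1}$.
If $y$ were in $\lk(a)$, we would have $g(x)=g(y)=1$, and if $y$ were in $\lk(b)$, we would have $f(x)=f(y)=1$.
So $y$ is in neither star, and $f(y)=f(x)$ and $g(y)=g(x)$.
Therefore $Z$ is a union of components of $L\setminus K$, and $f$ and $g$ are constant on each of them.

\emph{The cut.}
Call $C$ \emph{admissible} if it is obtained from $A$ by deleting some of these components of $Z$.
Choose an admissible $C$ with $d(C)$ as small as possible, in the Whitehead graph relative to $K$.
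Among all such minimizers, take $C$ minimal under inclusion if $\alpha$ is low, and maximal under inclusion if it is not.

Obtain $\alpha'$ from $\alpha$ by resetting $f$ to $1$ off $C$.
Obtain $\beta'$ from $\beta$ by resetting $g$ to $1$ on $C$.
The potentials change only on $Z\setminus C$ and $Z\cap C$ respectively, so they remain locally constant.
By Lemma~\ref{le:potential}, $\alpha'$ and $\alpha'\alpha^{-1}$ lie in $\who a$, while $\beta'$ and $\beta'\beta^{-1}$ lie in $\who b$.
We have
\begin{align}
\abs{\beta'W}-\abs{\beta W}&\le\sum_D\bigl(d(C)-d(C\setminus D)\bigr),\label{eq:beta}\\
\abs{\alpha'W}-\abs{\alpha W}&\le\sum_{D'}\bigl(d(C)-d(C\cup D')\bigr).\label{eq:alpha}
\end{align}
Here $D$ and $D'$ run through finite families of nonempty unions of components, in $Z\cap C$ and $Z\setminus C$ respectively.
The first family is nonempty if $\beta'\ne\beta$, and the second is nonempty if $\alpha'\ne\alpha$.
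Indeed, \eqref{eq:beta} is Lemma~\ref{le:truncate} for $\beta$ and $C$.
In case~(i), \eqref{eq:alpha} is that lemma for $\alpha$ and the complement of $C$ in $L\setminus K$, which misses $\st(a)$.
In case~(ii), $\alpha'=(C,a)$, and \eqref{eq:alpha} follows from Lemma~\ref{le:classic} with the single set $D'=A\setminus C$.

\emph{The lowering.}
All the sets $C\setminus D$ and $C\cup D'$ are admissible, so no summand is positive.
If $\alpha$ is low, then $\alpha'$ is low.
In this case $C$ is minimal, so every summand in~\eqref{eq:beta} is negative, and $\beta'$ either equals $\beta$ or is low.
If $\alpha$ is not low, then $\beta$ and $\beta'$ are low.
In this case $C$ is maximal, so by~\eqref{eq:alpha} $\alpha'$ either equals $\alpha$ or is low.

Lemma~\ref{le:disjoint} gives $\alpha'\beta'\alpha'^{-1}\in\who b$.
Since $(W,\alpha',\beta')$ is a peak, $\alpha'\beta'$ is low by \eqref{eq:peak} and~\eqref{eq:square}.
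Hence
\[\alpha,\quad\alpha',\quad\alpha'\beta',\quad\beta',\quad\beta\]
is a lowering, once we omit $\alpha'$ if it equals $\alpha$, and $\beta'$ if it equals $\beta$.
\end{proof}

\begin{example}
The overlap cannot always be removed one letter at a time.
Let $\Gamma$ consist of two disjoint edges, one containing $a$ and one containing $b$, and three isolated vertices $x,y,z$.
Let $\alpha$ multiply $x,y,z$ on the right by $a$, and let $\beta$ multiply $x,y$ on the right by $b$.
For $W=(xy^{-1},za^{-1})$ we have $\abs W=\abs{\beta W}=4$ and $\abs{\alpha W}=3$.
Deleting just one of $x,y$ from either support gives an automorphism that is not low.
So the one-letter induction step in \cite[Section~6.4]{Day2} (version of November 2013) does not apply to this peak as written.
The minimum cut deletes $x$ and $y$ together from the support of $\alpha$.
\end{example}

\begin{lemma}\label{le:exchange}
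A peak $(W,\alpha,\beta)$ with $\alpha\in\who a$, $\beta\in\who b$, $f(b)\ne f(b^{-1})$ and $g(a)\neq g(a^{-1})$ can be lowered.
\end{lemma}
\begin{proof}
Each of $a$ and $b$ dominates the other.
By Lemma~\ref{le:dominated} both are twist-minimal and have link $K$.
Choose their signs so that $\alpha=(A,a)$ and $\beta=(B,b)$.
Then $A$ contains exactly one letter $b'\in\{b^{\pm1}\}$, and $B$ contains exactly one letter $a'\in\{a^{\pm1}\}$.
By Lemma~\ref{le:classic},
\[\abs{(A,b')W}+\abs{(B,a')W}=\abs{\alpha W}+\abs{\beta W}<2\abs W.\]
By symmetry we may assume that $\gamma=(A,b')$ is low.

Let $\sigma\in P$ send $a\mapsto b'$ and $b'\mapsto a^{-1}$ and fix the other vertices.
Let $\delta=((A\setminus\{a\})\cup\{a^{-1}\},b')$.
Then
\begin{equation}\label{eq:exchange}
\gamma=\sigma\delta\alpha .
\end{equation}
Indeed, $\delta\alpha$ sends $a\mapsto b'^{-1}a$ and $b'\mapsto a$, and it agrees with $\alpha$ on the other vertices.
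So $\alpha,\delta\alpha,\gamma$ is a path whose last two terms are low.
Continue it by a lowering of the peak $(W,\gamma,\beta)$, which Lemma~\ref{le:same} provides.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{Lowering paths in the stabilizer groupoid}\label{ss:loops}
\begin{proof}[Proof of Proposition~\ref{pr:loops}]
We first show that the identities used in our lowerings hold in $\G$ whenever the tuples they visit lie in $\M$.
There are four kinds:
\begin{itemize}
\item multiplication of a potential by a constant;
\item identities among three elements of one $\who a$;
\item the identity~\eqref{eq:exchange};
\item the \emph{squares} $\alpha\beta=(\alpha\beta\alpha^{-1})\alpha$ of Lemmas~\ref{le:perm}, \ref{le:adjacent} and~\ref{le:disjoint}.
\end{itemize}
The first three follow directly from (G1)--(G3).

For each square we choose sets $S\ni\alpha$ and $T\ni\beta$.
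For an automorphism in $P$, or one with a twist-minimal multiplier, take the singleton, which is contained in $F$.
Otherwise take $\wh a$ or $\wh b$ in Lemmas~\ref{le:perm} and~\ref{le:adjacent}, and take $\Omega_{[a],L\setminus C}$ or $\Omega_{[b],C}$ in Lemma~\ref{le:disjoint}.
By those lemmas, every pair in $S\times T$ gives a square satisfying~\eqref{eq:square}, and $S$ normalizes $T$ unless $S$ is a singleton.
By~\eqref{eq:square}, if the corners $U$, $\alpha U$ and $\beta U$ of such a square lie in $\M$, then so does $\alpha\beta U$.

If $S$ is not a singleton, write the arrow from $U$ to $\alpha U$ as a path in $S|_\M$ with labels in $F$.
This divides the square into a strip of squares from $S\times T$, all with corners in $\M$.
By (G1) it suffices to treat these, so we may assume $\alpha\in F$.
Dividing in the same way along a path in $T|_\M$, we may also assume $\beta\in F$.
The square is now an instance of (G3).

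Next, consider the given closed path, with partial products $\phi_0=1,\phi_1,\dotsc,\phi_m$.
As in~\cite{CSV}, let $U_0$ list each conjugacy class of length at most two exactly once.
Choose $q>\max_i\abs{\phi_iU_0}$, and let $W^*$ consist of $U_0$ and $q$ copies of $W$.
Lower the peaks of the path with respect to $W^*$ until none remain.
Every automorphism $\phi$ that appears has $\abs{\phi W^*}<q(\abs W+1)$, so $\phi W\in\M$.
Hence the class of the path in $\G$ does not change.

Both ends of the path have height $\abs{W^*}$, so each term $\phi$ of the final path has $\abs{\phi W^*}\le\abs{W^*}$, and thus $\abs{\phi U_0}\le\abs{U_0}$.
The entries of $\phi U_0$ are distinct, so $\phi$ must permute the entries of $U_0$.
The same is then true of every label of the path.

Let $\alpha\in\who a$ be such a label, with potential $f$.
For $x\in\st(a)$, the element $\alpha(x)$ lies in the free abelian group $\gen{H_a,x}$ and its square has length at most two, so it is a letter.
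For distinct $x,y\notin\st(a)$, Lemma~\ref{le:syllables} applied to the class of $xy^{-1}$ gives $f(x)=f(y)$.
So multiplying $f$ by a constant turns $\alpha$ into an element of $P$.
We may therefore assume that all labels lie in $P$, and by (G3) that there is only one.
An inner automorphism in $P$ acts trivially on the abelianization, so it is the identity, and the path is trivial.
\end{proof}

\end{document}
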